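# Mapping class groups of large genus are quotients of every Fuchsian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated non-elementary Fuchsian group surjects onto the mapping class group $\mathrm{Mod}(\Sigma_g)$ for all sufficiently large $g$. In particular, for large $g$ this group is generated by an involution and an element of order 3 whose product has order 7, and by two elements of any prescribed order $k\ge3$. The method also applies to non-elementary virtually special hyperbolic groups, such as closed hyperbolic 3-manifold groups. Each of these surjects onto $\mathrm{Mod}(\Sigma_g)$ for all $g$ in an arithmetic progression, onto all large alternating groups, and onto all finite simple classical groups of large rank.

## 1. Introduction

Let $\Sigma_g$ be the closed oriented surface of genus $g$. How few torsion elements, of how small orders, can generate $\mathrm{Mod}(\Sigma_g)$? The best previous results are of two kinds; see [APY] for a survey.

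*Three generators of fixed order.* Answering a question of Brendle and Farb, Korkmaz [K2] showed that three involutions suffice for $g\ge8$. Yıldız and Guo extended this to $g\ge4$, and Guo and Sun showed that it fails for $g=3$; see [GS]. Three elements of order 3 suffice for $g\ge3$ (Monden [Mo]). Three elements of order $k\ge6$ suffice for large $g$ (Lanier [La]).

*Two generators, with orders growing with the genus.* Two elements of order $4g+2$ suffice (Korkmaz [K1]). So do two elements of order $g$ for $g\ge6$, or of order $g/\gcd(g,k)$ for $g\ge3k^2+4k+1$ (Yıldız [Y]).

Margalit [Ma] asked for which $k$ two elements of order $k$ suffice. To my knowledge, no generating pairs with orders bounded independently of $g$ were known.

For alternating groups the definitive statement of this kind is Higman's conjecture, proved by Everitt [Ev] after work of Conder and others: every finitely generated non-elementary Fuchsian group surjects onto all large alternating groups. We prove the same statement for mapping class groups.

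**Theorem A.** *Let $\Gamma$ be a finitely generated non-elementary discrete group of isometries of the hyperbolic plane, not necessarily preserving orientation. For all sufficiently large $g$ there is an epimorphism $\Gamma\to\mathrm{Mod}(\Sigma_g)$ with torsion-free kernel.*

**Corollary.** *Fix positive integers $a,b,c$ with $1/a+1/b+1/c<1$, and fix $k\ge3$. For all large $g$, the group $\mathrm{Mod}(\Sigma_g)$ is generated by each of the following:*

1. *two elements of orders $a$ and $b$ whose product has order $c$;*
2. *two conjugate elements of order $k$;*
3. *three involutions whose pairwise products have orders $a,b,c$.*

*In particular, it is a quotient of $\mathrm{PSL}_2(\mathbb Z)$ and of the $(2,3,7)$ triangle group.*

*Proof.* For (1) and (3), apply Theorem A to the triangle group and the triangle reflection group. For (2), use (1) to find generators $x,y$ of orders $2,k$. The subgroup $\langle y,xyx\rangle$ has index at most 2, and $\mathrm{Mod}(\Sigma_g)$ is perfect. ∎

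Thus every pair of orders greater than 1 occurs in all large genera, apart from the impossible pair $(2,2)$.

Call a group *virtually special* if it has a finite-index subgroup that is the fundamental group of a compact special cube complex [HW]. By Agol's theorem [Ag], this includes all cubulated hyperbolic groups, and in particular all closed hyperbolic 3-manifold groups.

**Theorem B.** *Let $\Gamma$ be a non-elementary virtually special hyperbolic group. There is $N$ such that $\Gamma$ surjects onto $\mathrm{Mod}(\Sigma_g)$ for all large $g\equiv1\pmod N$.*

The congruence cannot be dropped in general. If $\mathrm{Alt}(6)*\mathrm{Alt}(6)$ surjects onto $\mathrm{Mod}(\Sigma_g)$ with $g\ge2$, then $(\mathbb Z/3)^2$ acts faithfully on $\Sigma_g$ by Nielsen realization. The Riemann–Hurwitz formula then gives $g\equiv1\pmod3$.

**Theorem C.** *Let $\Gamma$ be as in Theorem B. For all large $n$, it surjects onto $\mathrm{Alt}(n)$, onto $\mathrm{SAut}(F_n)$, onto $\mathrm{SL}_n(\mathbb Z)$, and onto every finite simple classical group of dimension $n$, over every finite field.*

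If $\Gamma$ has no nontrivial finite normal subgroup, the epimorphisms in all three theorems can be made injective on any prescribed finite set. The constants then depend on that set. I have not computed the thresholds, and those given by the proofs are very large.

Theorem C answers Caprace's question whether such groups are fully residually alternating [Ca, Problem 5.19(i)], and a question on alternating quotients of hyperbolic 3-manifold groups recorded by Button [Bu]. For the $(2,3,7)$ triangle group, the cases of $\mathrm{SL}_n(\mathbb Z)$ and of most classical groups are due to Lucchini, Tamburini and Wilson [LT, LTW]. For general Fuchsian groups, Theorem C gives the existence of the epimorphisms predicted by a conjecture of Liebeck and Shalev [LSh], though not their probabilistic statement.

**Method.** We start with a finite quotient $Q$ of $\Gamma$ that acts on $\Sigma_g$, and bend the homomorphism $\Gamma\to Q<\mathrm{Mod}(\Sigma_g)$ along all translates of a cocycle with small support. This is possible if translates that cross are assigned commuting mapping classes. Section 2 shows that a random choice of bending has the largest possible image. Section 3 constructs mapping classes that commute as required and still generate.

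Assigning commuting elements to crossing walls comes from the maps to right-angled Artin groups in [CW, HW]. Related ideas are Bridson's embeddings of wreath products in mapping class groups [Br] and the perturbed permutation representations of [LTW]. Theorem A does not use special cube complexes.

## 2. From small cocycles to epimorphisms

Fix a finite presentation $\Gamma=\langle X\mid R\rangle$, a finite set $F\subset\Gamma\setminus\{1\}$, and a word representing each element of $F$. Implied constants depend only on these data.

**Definition 2.1.** A *template* for $(\Gamma,F)$ is a finite group $Q$ with a subset $Z=Z^{-1}$ containing $1$ that has the following property. Let $G$ be any group containing $Q$. Let $P\le G$ be a nontrivial perfect subgroup, generated by four elements, such that
$$[P,zPz^{-1}]=1\qquad\text{for all }z\in Z\setminus\{1\}.\tag{1}$$
Then there is an epimorphism $\Gamma\to\langle P,Q\rangle$ that sends no element of $F$ into the centre.

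Let $\pi:\Gamma\to Q$ be an epimorphism, where for now $Q$ may be infinite. The graph $\mathrm{Cay}(Q)$ has vertex set $Q$ and an edge $(v,x)$ from $v$ to $v\pi(x)$ for each $v\in Q$ and $x\in X$. The group $Q$ acts on it on the left. A *relator loop* is a closed path reading a word of $R$.

A *cocycle* is an integer function $c$ on oriented edges that changes sign under reversal and sums to zero along each relator loop. Its sum along a closed path is the *period* of that path. A *carrier* of $c$ is a finite connected subgraph $B$ containing:

- the vertex $1$ and the paths from $1$ that read the chosen words for $F$;
- the support of $c$ and every relator loop that uses an edge of the support;
- a closed path of period $1$.

We identify a subgraph with its vertex set when forming products in $Q$ or taking cardinalities.

**Lemma 2.2.** *Suppose that a cocycle supported on $s<\infty$ edges has a nonzero period. Then some cocycle has a carrier $B$. If $\mathrm{Cay}(Q)$ has finite diameter $D\ge1$, we can take $|B|=O(s^3D)$.*

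*Proof.* Let the periods of the given cocycle $c$ form the group $m\mathbb Z$, with $m>0$. Let $f(v)\in\{0,\dots,m-1\}$ be the residue of the sum of $c$ along any path from $1$ to $v$. The cocycle $(c-df)/m$ has a period equal to $1$, and it vanishes wherever $c$ does. Replace $c$ by it.

Call the endpoints of support edges *marked*. Let $Y$ be the graph obtained by deleting the support edges. Join each pair of marked vertices lying in the same component of $Y$ by a shortest path in $Y$. Any path between marked vertices can be rerouted through these paths and the support edges without changing its sum. So their union is connected and contains a closed path of period $1$. Add the required relator loops, the paths for $F$, and a shortest path to the vertex $1$.

If the diameter is $D$, every vertex is within distance $D$ in $Y$ of a marked vertex. So each component of $Y$ is covered by at most $2s$ balls of radius $D$, and has diameter at most $2s(2D+1)$. The bound follows. ∎

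We need a standard random walk estimate; compare [GMT]. A *lazy step* is a random element that equals $1$ with probability $1/2$, and otherwise equals $\pi(x)^{\pm1}$ with $x\in X$ and the sign chosen uniformly.

**Lemma 2.3.** *Let $Q$ act transitively on a finite set $\Omega$ with $|\Omega|\ge\mu$, where $\mu$ is a positive integer. Let $a$ be a product of $t=2|X|\mu^3$ independent lazy steps. Then $\Pr(a\omega=\omega')\le2/\mu$ for all $\omega,\omega'\in\Omega$.*

*Proof.* The transition operator $A$ on $\ell^2(\Omega)$ is self-adjoint with spectrum in $[0,1]$. The distribution $f=A^t\delta_\omega$ of $a\omega$ therefore satisfies
$$\frac1{4|X|}\sum_{x\in X}\|\pi(x)f-f\|^2=\langle f,(1-A)f\rangle\le\max_{0\le u\le1}u^{2t}(1-u)<\frac1{2t}.$$
So the sum over $x$ is less than $\mu^{-3}$.

Fewer than $\mu$ points have $f>1/\mu$. If $f(\omega')>2/\mu$, the Schreier graph thus has a simple path of length less than $\mu$ from $\omega'$ to a point where $f\le1/\mu$. By Cauchy–Schwarz, its edges contribute more than $\mu^{-3}$ to the sum. This is a contradiction. ∎

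**Proposition 2.4.** *Let $Q$ be finite, with $1\notin\pi(F)$. Let $c$ be a cocycle with a carrier $B$, and put $n=|B|$ and $\mu=3\cdot12^4n^4$. Suppose that $|Q|\ge\mu$ and that each nontrivial element of $M=BB^{-1}$ has at least $\mu$ conjugates. Then there is a template $(Q,Z)$ with $|Z|=O(n^{48})$.*

*Proof.* **Step 1: twelve translates in general position.** Put $t=2|X|\mu^3$. We claim that there are $a_1,\dots,a_{12}\in Q$, of word length at most $t$, with the following property.

> $(*)$ If $i\ne k$, $m,m'\in M$ and $a_ima_j^{-1}=a_km'a_l^{-1}$, then either $(j,l)=(k,i)$, or $(j,l)=(i,k)$ and $m=m'=1$.

Choose the $a_i$ independently as in Lemma 2.3. There are at most $12^4n^4$ forbidden equations, of three types.

- If $j=l$, the equation determines $a_i$ from $a_k$.
- If $j\ne l$ and one of $j,l$ lies outside $\{i,k\}$, the corresponding variable occurs only once, and is determined by the others.
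- If $(j,l)=(i,k)$ and, say, $m\neq1$, the equation determines $a_ima_i^{-1}$ from $a_k$.

Apply Lemma 2.3 to the regular action in the first two cases, and to the conjugacy class of $m$ in the third. Each forbidden equation has probability at most $2/\mu$. The total is at most $2/3$, which proves the claim.

By the case $j=l$ of $(*)$, the subgraphs $a_iB$ are pairwise disjoint. Let $L$ be the union of $B$, the $a_iB$, and shortest paths from $1$ to the $a_i$. This is a connected subgraph with $O(n^{12})$ vertices. Put
$$I=LL^{-1},\qquad Z=II.$$
Both sets are symmetric, $1\in L\subset I\subset Z$, and $|Z|=O(n^{48})$.

**Step 2: the homomorphism.** Let $G$ and $P$ be as in Definition 2.1, and write $P_q=qPq^{-1}$. By (1), $P_q$ and $P_{q'}$ commute whenever $q^{-1}q'\in Z\setminus\{1\}$. Split $\{1,\dots,12\}$ into three blocks of four. Choose $y_1,\dots,y_{12}\in P$ so that the elements indexed by each block generate $P$.

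For an oriented edge $e$, define
$$\phi(e)=y_i^{\,c(a_i^{-1}e)}\ \text{ if $e$ lies in }a_iB,\qquad \phi(e)=1\ \text{ if $e$ lies in no }a_iB.$$
Extend $\phi$ multiplicatively to paths. A relator loop containing an edge with $\phi(e)\ne1$ lies entirely in one $a_iB$. Hence $\phi$ is trivial on all relator loops.

Call $q\in Q$ *active* on a path $\omega$ if $\phi(q^{-1}e)\ne1$ for some edge $e$ of $\omega$. Suppose that $\omega$ is a single edge or a relator loop, starting at $v$. Then each active $q$ satisfies $q^{-1}v\in L$. Two active elements therefore satisfy $q^{-1}q'\in I$, so the corresponding groups $P_q$ commute pairwise. We can thus define
$$\Phi(e)=\prod_{q\in Q}q\,\phi(q^{-1}e)\,q^{-1},$$
and extend $\Phi$ multiplicatively to paths. It satisfies $\Phi(qe)=q\Phi(e)q^{-1}$, and reversing $e$ inverts $\Phi(e)$. Whenever the groups $P_q$ with $q$ active on $\omega$ commute pairwise, we have
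$$\Phi(\omega)=\prod_q q\,\phi(q^{-1}\omega)\,q^{-1}.\tag{2}$$
In particular, $\Phi$ is trivial on relator loops.

For a word $w$, let $\sigma_w$ be the path from $1$ that reads $w$. By the properties just listed,
$$\rho(w)=\Phi(\sigma_w)\,\pi(w)$$
defines a homomorphism $\rho:\Gamma\to\langle P,Q\rangle$.

If a path $\omega$ lies in $L$, all its active elements lie in $I$. The groups $P_q$ with $q\in I$ commute pairwise. So (2) holds, and it expresses $\Phi(\omega)$ as the image of the tuple $(\phi(q^{-1}\omega))_{q\in I}$ under the homomorphism
$$P^I\to G,\qquad (u_q)\mapsto\prod_{q\in I} qu_qq^{-1}.$$
In particular, $\Phi(\omega)$ normalizes $P$.

**Step 3: isolating $P$.** Fix a vertex $v\in L$, and let
$$H_v=\{\Phi(\omega):\omega\text{ is a closed path at }v\}.$$
We show that $P\le H_v$.

For each $i$ there is a path $\sigma_i$ in $L$ from $v$ to $a_i$ with $\phi(\sigma_i)=1$. Indeed, take any path in $L$ from $v$ to $a_i$. After each edge with value $y_j^r$ in $a_jB$, insert a closed path in $a_jB$ with value $y_j^{-r}$. This is possible because $B$ is connected and has a closed path of period $1$.

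Let $\lambda$ be a closed path in $B$ of period $1$, based at $1$, and put $\omega_i=\sigma_i\,(a_i\lambda)\,\sigma_i^{-1}$. The tuple of $\omega_i$ in $P^I$ has coordinate $y_i$ at $q=1$. Its coordinate at $q$ is conjugate to $\phi(q^{-1}a_i\lambda)$. This is trivial unless $q^{-1}a_iB$ meets some $a_jB$, that is, unless
$$q\in S_i:=\bigcup_j a_iMa_j^{-1}.$$

For distinct $i,k,k'$ we have $S_i\cap S_k\cap S_{k'}=\{1\}$. Indeed, if $q=a_ima_j^{-1}\ne1$ lies in both $S_k$ and $S_{k'}$, then $(*)$ forces both $j=k$ and $j=k'$.

Let $A_1,A_2,A_3\le P^I$ be generated by the tuples of the $\omega_i$ in the three blocks. Each projects onto $P$ at the coordinate $1$. At any other coordinate, at least one of them projects trivially. Since $P$ is perfect, $[[A_1,A_2],A_3]$ is exactly the factor $P$ at the coordinate $1$. Hence $P\le H_v$.

**Step 4: conclusion.** By equivariance, $H_v=vH_1v^{-1}$, and $H_1=\rho(\ker\pi)$. So $\rho(\Gamma)$ contains $P_{v^{-1}}$ for every $v\in L$. Each $\Phi((1,x))$ is a product of elements of these groups. It follows that $\pi(x)\in\rho(\Gamma)$ for every $x\in X$, and so $\rho(\Gamma)=\langle P,Q\rangle$.

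Let $w$ be the chosen word for an element of $F$. Then $\sigma_w$ lies in $L$, so $\Phi(\sigma_w)$ normalizes $P$ and $\pi(w)\in Z\setminus\{1\}$. If $\rho(w)$ were central, then $\pi(w)$ would normalize $P$, and (1) would make $P$ abelian. But $P$ is nontrivial and perfect. ∎

## 3. Mapping class groups

Mapping classes of a surface with boundary fix the boundary pointwise, and $t_c$ denotes the Dehn twist about $c$. Write $\Sigma_h^b$ for the surface of genus $h$ with $b$ boundary components. For $h\ge3$, the group $\mathrm{Mod}(\Sigma_h^1)$ is perfect [FM, Chapter 5] and is generated by two elements [Wa].

The following lemma is a form of Humphries' theorem.

**Lemma 3.1.** *Let the oriented surface $V'$ be obtained by attaching a band to a compact connected surface $V$ of genus at least 2. Let $c\subset V'$ be a simple closed curve that runs once along the band and meets $V$ in a nonseparating arc. Then $\mathrm{Mod}(V')$ is generated by $\mathrm{Mod}(V)$ and $t_c$.*

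*Proof.* Write $V'=\Sigma_h^b$. This surface is a regular neighbourhood of a chain of curves $x_1,\dots,x_{2h-1}$ together with disjoint curves $y_1,\dots,y_b$, each meeting $x_1$ once and missing the other $x_i$. By [LP, Proposition 2.10], $\mathrm{Mod}(V')$ is generated by the twists about these curves, the twist about one further curve in a neighbourhood of $y_1\cup x_1\cup x_2\cup x_3$, and boundary twists.

The boundary twists can be omitted. They are central, so the other twists generate a normal subgroup. That subgroup contains all nonseparating twists, and these generate $\mathrm{Mod}(V')$ [FM, Corollary 4.16].

By the classification of surfaces, the triple $(V',V,c)$ is determined by $h$, $b$, and whether the two ends of the band lie on the same component of $\partial V$. If they do, then $b\ge2$ and we may take $c=y_b$. If they do not, then $h\ge3$ and we may take $c=x_{2h-1}$. In both cases $V$ is a regular neighbourhood of the remaining curves $x_i,y_j$. So all the generators other than $t_c$ lie in $\mathrm{Mod}(V)$. ∎

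**Proposition 3.2.** *Let a finite group $Q$ act faithfully on $\Sigma_{g_0}$, preserving orientation. Let $Z=Z^{-1}\subset Q$ contain $1$ and satisfy $3|Z|<|Q|$. For all large $g\equiv g_0\pmod{|Q|}$, there are an embedding $Q<\mathrm{Mod}(\Sigma_g)$ and a nontrivial perfect 3-generated subgroup $P$ such that (1) holds and $\langle P,Q\rangle=\mathrm{Mod}(\Sigma_g)$.*

*Proof.* Call $v,w\in Q$ *far* if $v^{-1}w\notin Z$. This relation is symmetric, and far elements are distinct. For any three elements there is an element far from all three.

**Step 1: a ribbon graph.** Remove from $\Sigma_{g_0}/Q$ small open discs around the branch points and around one further point. The resulting surface $O$ has a regular $Q$-cover, and capping the boundary of this cover with discs recovers $\Sigma_{g_0}$. Write $O$ as a disc $W$ with bands attached, each labelled by its monodromy. The cover consists of copies $W_q=qW_1$ of $W$, which we call *blocks*, and lifted bands. A band labelled $u$ lifts to bands from $W_q$ to $W_{qu}$.

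For each $u\in Q$, take the boundary connected sum of $O$ with two one-holed tori, each having its two bands labelled $u$ and $1$. This does not change the boundary monodromies. So each torus raises the genus of the capped cover by $|Q|$.

Let $\mathcal G$ be the graph whose vertices are the blocks, indexed by $Q$, and whose edges are the lifted bands. Any two distinct vertices are now joined by at least two edges.

Let $\gamma_1,\dots,\gamma_m$ be all the embedded cycles of length at most 3 in $\mathcal G$ that pass through $1$ and whose other vertices are far from $1$. Cycles of length 1 and 2 are included. Call the $Q$-translates of the $\gamma_i$ *good cycles*. Thus an embedded cycle of length at most 3 is good if one of its vertices is far from all its other vertices.

**Step 2: disjoint curves.** Draw the projection of each $\gamma_i$ as a closed curve $\bar c_i$ in $O$. Use disjoint parallel strands in the bands, and arcs in general position in $W$. Now add handles to $W$ in three stages.

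- At each crossing, add a handle and route one of the two strands over it. The $\bar c_i$ become simple and pairwise disjoint.
- For each arc of $W\cap\bigcup\bar c_i$, add a handle joining its two sides. The arc then has a *dual curve* in $W$, which meets it once and misses all the other arcs.
- Add any number of further handles away from these curves, so that $W$ has genus at least 3.

Make the same changes in every block. The surface $W$ still has one boundary component, and each handle raises the genus of the capped cover $\Sigma$ by $|Q|$. So $\Sigma$ can have any large genus $g\equiv g_0\pmod{|Q|}$. The action of $Q$ extends over the caps. As $g\ge2$, it embeds $Q$ in $\mathrm{Mod}(\Sigma)$.

The curve $\bar c_i$ lifts to a closed curve $c_i$ that follows $\gamma_i$. Since the $\bar c_i$ are simple and disjoint, the curves $qc_i$, for $q\in Q$ and $1\le i\le m$, are pairwise disjoint. Each meets every block on its cycle in a single nonseparating arc, and meets no other block.

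**Step 3: the subgroup $P$.** Let $P$ be generated by the image of $\mathrm{Mod}(W_1)$ and the element $\tau=t_{c_1}\cdots t_{c_m}$. It is nontrivial and 3-generated.

Let $b_i\subset W_1$ be the dual curve of $c_i\cap W_1$. Then
$$t_{b_i}\tau(b_i)=t_{b_i}t_{c_i}(b_i)=c_i.$$
So $t_{c_i}$ lies in $P$ and is conjugate in $P$ to $t_{b_i}$. Hence $P$ is generated by conjugates of the image of the perfect group $\mathrm{Mod}(W_1)$, and is perfect.

Put $U=W_1\cup\bigcup c_i$, and let $z\in Z\setminus\{1\}$. Neither $z$ nor $z^{-1}$ is a vertex of any $\gamma_i$, and the curves $zc_i$ miss the curves $c_j$. Thus $zU\cap U=\emptyset$, which gives (1).

**Step 4: generation.** The group $H=\langle P,Q\rangle$ contains the image of every $\mathrm{Mod}(W_q)$. For every good cycle, it also contains the twist about a curve $qc_i$ following that cycle.

Call a connected subsurface $V$ *full* if the image of $\mathrm{Mod}(V)$ lies in $H$. Call a connected subgraph $E\subset\mathcal G$ full if the union $S(E)$ of its blocks and bands is full. A full subgraph $E$ can be enlarged in two ways.

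**(a)** *Suppose that a good cycle has all its vertices, and all its edges except one edge $e$, in $E$. Then $E\cup e$ is full.*

This is Lemma 3.1, applied to the curve following the cycle. Its arc in $S(E)$ is nonseparating because it meets a dual curve once.

**(b)** *Let $v\in E$ and $w\notin E$ be far, and let $e,e'$ be distinct edges joining them. Then $E\cup\{w,e,e'\}$ is full.*

Let $c$ follow the good cycle formed by $e$ and $e'$. By Lemma 3.1, the union of $S(E)$ with a neighbourhood of $c$ is full. Let $h$ be the genus of $W_w$. The arc $c\cap W_w$ is nonseparating, so $W_w$ contains a chain of curves $d_1,\dots,d_{2h}$ such that this arc meets $d_1$ once and misses the others.

Add neighbourhoods of $d_1,\dots,d_{2h}$ in turn. Each $d_j$ meets the preceding surface in one arc. This arc is nonseparating because it crosses the preceding curve once. By Lemma 3.1, the surface remains full at each stage. Since $W_w$ is a regular neighbourhood of the chain, the last surface is isotopic to $S(E\cup\{w,e,e'\})$. This proves (b).

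Start with the full subgraph $\{1\}$. Use (b) to attach to $1$ every vertex far from $1$. Then use (b) to attach each remaining vertex $w$ to a vertex far from both $1$ and $w$. The resulting full subgraph contains all the vertices. Use (a) to add the missing edges in the following order.

1. Add the edges from $1$ to each $w\ne1$. If $w$ is far from $1$, use a 2-cycle. Otherwise use a triangle through the vertex to which $w$ was attached.
2. Add the edges from $a$ to $w\neq1$ whenever $a$ is far from both $1$ and $w$. Use a triangle on $a,1,w$.
3. Add each remaining edge between distinct vertices $v,w$. Use a triangle on $a,v,w$, where $a$ is far from $1$, $v$ and $w$.
4. Add the loops, which are themselves good cycles.

So $\mathcal G$ is full. Capping boundary components with discs induces a surjection of mapping class groups, so $H=\mathrm{Mod}(\Sigma)$. ∎

Combining this with Definition 2.1 gives the following.

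**Corollary 3.3.** *Let $(Q,Z)$ be a template for $(\Gamma,F)$ with $3|Z|<|Q|$. Let $Q$ act faithfully on $\Sigma_{g_0}$, preserving orientation. For all large $g\equiv g_0\pmod{|Q|}$, there is an epimorphism $\Gamma\to\mathrm{Mod}(\Sigma_g)$ that kills no element of $F$.*

## 4. Proof of Theorem A

Let $\Gamma$ be as in Theorem A. It is finitely presented and has finitely many conjugacy classes of torsion elements. Let $F\subset\Gamma\setminus\{1\}$ be any finite set that meets all the nontrivial such classes.

**Step 1: quotients $\mathrm{PSL}_2(p)$.** We show that, for infinitely many primes $p$, there is an epimorphism $\Gamma\to\mathrm{PSL}_2(p)$ that kills no element of $F$. The argument is well known; compare [LR].

By Dickson's classification, every proper subgroup of $\mathrm{PSL}_2(p)$, for $p\ge5$, is metabelian or has exponent dividing 60. So it satisfies the law $[[x_1,x_2],[x_3,x_4]]^{60}=1$. Since $\Gamma$ contains a nonabelian free group, we may add a nontrivial value of this word to $F$.

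We have $\Gamma<\mathrm{PGL}_2(\mathbb R)<\mathrm{PSL}_2(\mathbb C)$. The entries of the preimage of $\Gamma$ in $\mathrm{SL}_2(\mathbb C)$ generate a finitely generated ring. For each lift $\tilde\gamma$ of each element of $F$, adjoin the inverse of a nonzero entry of $\tilde\gamma-1$. By the Nullstellensatz, the resulting ring maps to a number field, and hence onto $\mathbb F_p$ for infinitely many $p$. The induced homomorphisms $\Gamma\to\mathrm{PSL}_2(p)$ kill no element of $F$. Their images violate the law, so they are onto.

Fix such an epimorphism. Write $Q=\mathrm{PSL}_2(p)$, and let $K$ be the kernel, which is torsion-free. Helfgott [He] proved that every connected Cayley graph of $\mathrm{SL}_2(p)$ has diameter $(\log p)^{O(1)}$, with absolute constants. So the diameter $D$ of $\mathrm{Cay}(Q)$ is $(\log p)^{O(1)}$.

**Step 2: a small cocycle.** The group $\Gamma$ acts properly and cocompactly on a complex $Y$, chosen independently of $p$. If $\Gamma$ is cocompact, $Y$ is a triangulated hyperbolic plane. Otherwise $\Gamma$ is virtually free, and $Y$ is a tree. The group $K$ acts freely on $Y$. We claim that $Y/K$ has an integer cellular 1-cocycle that has a nonzero period and is supported on $O(D)$ edges.

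If $Y$ is a tree, take the cocycle dual to one edge of an embedded cycle.

Otherwise, let $K^+\le K$ be the orientation-preserving subgroup, which has index at most 2. The dual graph of the closed oriented surface $Y/K^+$ has diameter $O(D)$. Its fundamental group is therefore generated by loops of length $O(D)$. Algebraic intersection with these loops gives integer cocycles, each supported on $O(D)$ edges. By Poincaré duality they span $H^1(Y/K^+;\mathbb Q)$. The transfer to $H^1(Y/K;\mathbb Q)$ is onto and does not increase the size of supports. The latter group is nonzero because $\chi(Y/K)<0$. This proves the claim.

Fix an equivariant map from the Cayley graph of $\Gamma$ to $Y$ that sends vertices to vertices and edges to edge paths. Each edge of $Y$ is traversed by the images of boundedly many edges. Pulling back therefore gives a cocycle on $\mathrm{Cay}(Q)$ supported on $O(D)$ edges. It has a nonzero period because $K=\pi_1(Y/K)$.

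Lemma 2.2 now gives a carrier of size $(\log p)^{O(1)}$. Every nontrivial conjugacy class of $Q$ has at least $p$ elements. For large $p$, Proposition 2.4 therefore gives a template $(Q,Z)$ with $|Z|=(\log p)^{O(1)}$. Fix $p$ so large that $3|Z|<|Q|$.

**Step 3: all residues of the genus.** We show that the genera of the surfaces on which $Q$ acts faithfully, preserving orientation, meet every residue class modulo $|Q|$. This is a case of a theorem of Kulkarni [Ku].

Let $u_1,\dots,u_k\in Q$ be any elements, of orders $m_1,\dots,m_k$. Since $Q$ is perfect, for large $h$ there is a connected regular branched $Q$-cover of $\Sigma_h$ with these local monodromies. By Riemann–Hurwitz, its genus $g_0$ satisfies
$$g_0-1=|Q|(h-1)+\sum_j\nu(m_j),\qquad \nu(m)=\frac{|Q|(m-1)}{2m}.$$
For an odd prime $\ell$ dividing $|Q|$, a Sylow $\ell$-subgroup is cyclic. If $m$ is its order, then $\nu(m)$ is an integer prime to $\ell$. A Sylow 2-subgroup is dihedral of order $2m$ with $m\ge2$. It contains an element of order $m$, and $\nu(m)$ is an odd integer. So these integers $\nu(m)$ generate $\mathbb Z/|Q|$, and every residue of $g_0$ occurs.

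Apply Corollary 3.3 once for each residue. For all large $g$ we obtain an epimorphism $\Gamma\to\mathrm{Mod}(\Sigma_g)$ that kills no element of $F$. Its kernel is torsion-free. ∎

## 5. Proof of Theorem B

Call a group *admissible* if it is non-elementary, hyperbolic and virtually special, and has no nontrivial finite normal subgroup. A group as in Theorem B becomes admissible after factoring out its maximal finite normal subgroup. So it suffices to treat admissible groups.

In an admissible group, every nontrivial conjugacy class is infinite. Quasiconvex subgroups are separable [HW], and in particular the group is residually finite.

The *height* of a subgroup $H$ is the largest number of distinct cosets $\gamma_iH$ for which $\bigcap\gamma_iH\gamma_i^{-1}$ is infinite. It is zero exactly when $H$ is finite. It is finite for quasiconvex subgroups of hyperbolic groups [GMRS].

We use the following combination of the height reduction theorem of Agol, Groves and Manning [Ag, Appendix A] with Wise's malnormal special quotient theorem ([Wi], restated as [Ag, Theorem A.8]).

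> **Height reduction.** Let $\Gamma$ be hyperbolic and virtually special, and let $H$ be quasiconvex of height $k\ge1$. Then $\Gamma$ is hyperbolic relative to quasiconvex subgroups $D_1,\dots,D_m$, each virtually contained in a conjugate of $H$, with the following property. There are finite-index subgroups $D_i'\le D_i$ such that, for all finite-index normal subgroups $N_i\lhd D_i$ contained in $D_i'$, the group $\Gamma/\langle\!\langle N_1,\dots,N_m\rangle\!\rangle$ is hyperbolic and virtually special, and the image of $H$ in it is quasiconvex of height less than $k$.

**Lemma 5.1.** *Let $\Gamma$ be admissible, let $H$ be quasiconvex of infinite index, and let $\Gamma_1\le\Gamma$ have finite index. There is $N\lhd\Gamma$ with $N\le\Gamma_1$ such that $\Gamma/N$ is admissible and $H$ has finite image in it.*

*Proof.* We induct on the height $k$ of $H$. If $k=0$, take $N=1$. Otherwise use separability to shrink $\Gamma_1$ so that it is normal, $\Gamma/\Gamma_1$ is nonabelian, and $[\Gamma:H\Gamma_1]>k$.

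Take the subgroups $D_i$ above. They have infinite index. Since $\Gamma$ has no nontrivial finite normal subgroup, it has an element $u$, loxodromic relative to the $D_i$, whose maximal elementary subgroup is $\langle u\rangle$ [AMO, §3]. Then $\Gamma$ is also hyperbolic relative to $D_1,\dots,D_m,\langle u\rangle$ [O1].

Apply Osin's filling theorem [O2, Theorem 1.1] to this larger collection, with trivial filling kernel in $\langle u\rangle$. It says that if the $N_i$ avoid a certain finite set of nontrivial elements, then $\langle u\rangle$ embeds in $\bar\Gamma=\Gamma/\langle\!\langle N_1,\dots,N_m\rangle\!\rangle$ as a peripheral subgroup of a relatively hyperbolic structure. In particular, $\langle u\rangle$ is almost malnormal in $\bar\Gamma$. By residual finiteness, we may choose such $N_i$ of finite index in $D_i'\cap\Gamma_1$. Then $\bar\Gamma$ is hyperbolic and virtually special.

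A finite normal subgroup of $\bar\Gamma$ centralizes a nontrivial power of $u$. So it lies in $\langle u\rangle$, and is trivial. If $\bar\Gamma$ were virtually cyclic, almost malnormality would give $\bar\Gamma=\langle u\rangle$. This is impossible, since $\bar\Gamma$ maps onto $\Gamma/\Gamma_1$. Thus $\bar\Gamma$ is admissible.

The image $\bar H$ of $H$ is quasiconvex, of height less than $k$ and index greater than $k$. A finite-index subgroup of an infinite group has height equal to its index, so $\bar H$ has infinite index. Apply the inductive hypothesis to $\bar\Gamma$, $\bar H$ and the image of $\Gamma_1$. ∎

**Proposition 5.2.** *Let $\Gamma$ be admissible and let $F\subset\Gamma\setminus\{1\}$ be finite. There are an admissible quotient $\Lambda$ of $\Gamma$, a finite set $E\subset\Lambda\setminus\{1\}$ and a number $s$ with the following property. If $Q$ is a finite quotient of $\Lambda$ in which no element of $E$ dies, then $|Q|>3s$ and there is a template $(Q,Z)$ for $(\Gamma,F)$ with $|Z|\le s$.*

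*Proof.* The group $\Gamma$ virtually has a quasiconvex hierarchy [Wi, Theorem 13.3]. So some finite-index subgroup splits nontrivially, as an amalgam or an HNN extension, over a quasiconvex subgroup. Let $T$ be the Bass–Serre tree.

Since the edge group is separable, there is a smaller finite-index subgroup $\Gamma_1\lhd\Gamma$ such that every vertex of the finite graph $T/\Gamma_1$ has valence at least 2. We may also assume that $\Gamma_1\cap F=\emptyset$. The graph $T/\Gamma_1$ contains a cycle. Hence there are an oriented edge $e$ of $T$ and an element $\gamma\in\Gamma_1$ such that, for any vertex $o$, the path from $o$ to $\gamma o$ crosses the orbit $\Gamma_1e$ algebraically once.

The stabilizer $H$ of $e$ in $\Gamma_1$ is quasiconvex and has infinite index in $\Gamma$. Apply Lemma 5.1 to $H$, and then to the image of $\langle\gamma\rangle$. This gives an admissible quotient $\Lambda=\Gamma/N$ such that $N\le\Gamma_1$, the image of $H$ is finite, and $\gamma^r\in N$ for some $r\ge1$.

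The path from $o$ to $\gamma^ro$ crosses $\Gamma_1e$ algebraically $r$ times. So for some $e'\in\Gamma_1e$, its algebraic crossing number with $Ne'$ is nonzero.

Choose a $\Gamma_1$-equivariant map from the Cayley graph of $\Gamma$ to $T$ that sends vertices to vertices and edges to edge paths. Counting algebraic crossings with $Ne'$ defines a cocycle on $\mathrm{Cay}(\Lambda)$ with a nonzero period. The Cayley edges whose images traverse $e'$ form finitely many orbits under the stabilizer of $e'$. This stabilizer has finite image in $\Lambda$, so the cocycle has finite support. By Lemma 2.2, some cocycle on $\mathrm{Cay}(\Lambda)$ has a carrier $B$.

If $\Lambda\to Q$ is injective on $B$, transport the cocycle to the image of $B$ and extend it by zero. Every relator loop through a support edge lifts to $B$. So the result is a cocycle on $\mathrm{Cay}(Q)$ whose carrier is a copy of $B$.

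Let $\mu$ and the bound $s$ for $|Z|$ be given by Proposition 2.4 with $n=|B|$. The group $\Lambda$ is infinite, its nontrivial conjugacy classes are infinite, and no element of $F$ dies in it. So the hypotheses of Proposition 2.4, and the inequality $|Q|>3s$, hold whenever $\Lambda\to Q$ is injective on a suitable finite set. This is ensured by the survival of a finite set $E$. ∎

*Proof of Theorem B.* Since $\Lambda$ is residually finite, there is a quotient $Q$ as in Proposition 5.2. For large $h$, the group $Q$ is a quotient of $\pi_1(\Sigma_h)$, so it acts freely on the surface of genus $1+|Q|(h-1)$. Corollary 3.3 gives the theorem with $N=|Q|$. ∎

## 6. Proof of Theorem C

Let $\Omega$ be a finite $Q$-set. We consider the following families of groups $G(A)\le G(\Omega)$, indexed by subsets $A\subset\Omega$.

- The alternating group on $A$.
- The special automorphism group of the free group on $A$.
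- The special linear group on the basis $A$, over $\mathbb Z$ or a finite field.
- The derived subgroup of the isometry group of $V_A=\perp_{\omega\in A}V_\omega$, over a finite field.

In the last family the $V_\omega$ are nondegenerate. They are lines for hermitian forms and for quadratic forms in odd characteristic. They are planes for symplectic forms and for quadratic forms in characteristic 2. Summands in the same $Q$-orbit are copies of the same space.

The group $Q$ permutes the points, basis elements or summands. This action lies in $G(\Omega)$ if $Q$ is perfect. In the first three families it is enough that $Q$ acts by even permutations. We have $qG(A)q^{-1}=G(qA)$, and disjoint sets give commuting subgroups. We need two further standard facts.

**(i)** *If $|A|\ge10$, then $G(A)$ is nontrivial, perfect and 4-generated.*

The finite groups in the list are quasisimple, and hence 2-generated. The group $\mathrm{SAut}$ is generated by the left and right Nielsen automorphisms $\lambda_{ij},\rho_{ij}$. So it is generated by $\lambda_{12}$, $\rho_{12}$ and two generators of the alternating group. It is perfect because, for distinct $i,j,k$, the element $\lambda_{ik}$ is a commutator of $\lambda_{ij}^{\pm1}$ and $\lambda_{jk}^{\pm1}$, and likewise for $\rho_{ik}$. The special linear group over $\mathbb Z$ is a quotient of it.

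**(ii)** *If $|A\cap A'|\ge10$, then $G(A)$ and $G(A')$ generate $G(A\cup A')$.*

For alternating groups, use 3-cycles through two points of $A\cap A'$. For $\mathrm{SAut}$ and $\mathrm{SL}$, use the commutator relations with $j\in A\cap A'$.

For isometry groups, choose a hyperbolic pair $e,f$ in $V_{A\cap A'}$. The quasisimple group $G(A\cup A')$ is generated by the unipotent radicals $R_e,R_f$ of the opposite parabolic subgroups that fix $\langle e\rangle$ and $\langle f\rangle$. The group $R_e$ maps onto the additive group $\langle e,f\rangle^\perp$, with kernel contained in $G(A\cap A')$. The corresponding radicals of $G(A)$ and $G(A')$ map onto $\langle e,f\rangle^\perp\cap V_A$ and $\langle e,f\rangle^\perp\cap V_{A'}$. These two subspaces span $\langle e,f\rangle^\perp$, so the two radicals generate $R_e$. The same holds for $R_f$.

**Lemma 6.1.** *Let $(Q,Z)$ be a template for $(\Gamma,F)$ with $2|Z|<|Q|$. Suppose that $\Omega$ has at least $10|Q|$ free orbits, that each orbit contains a point moved by every element of $Z\setminus\{1\}$, and that $Q\le G(\Omega)$. Then there is an epimorphism $\Gamma\to G(\Omega)$ that sends no element of $F$ into the centre.*

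*Proof.* We build a set $U\subset\Omega$. For each $t\in Q\setminus Z$, reserve ten free orbits, and take a pair $\{\omega,t\omega\}$ from each. From every other orbit, take one point moved by all of $Z\setminus\{1\}$. Then $zU\cap U=\emptyset$ for $z\in Z\setminus\{1\}$. By (i), the group $P=G(U)$ satisfies the conditions of Definition 2.1.

The translates of $U$ cover $\Omega$, and $|qU\cap qtU|\ge10$ for all $q\in Q$ and $t\notin Z$. The set $Q\setminus Z$ generates $Q$, since it contains more than half of the elements. Repeated use of (ii) gives $\langle P,Q\rangle=G(\Omega)$. ∎

*Proof of Theorem C.* We may assume that $\Gamma$ is admissible. Fix $F$, and take $\Lambda,E,s$ from Proposition 5.2. We first find a convenient finite quotient of $\Lambda$.

Proposition 5.2, applied to $(\Lambda,E)$, gives a template $(Q',Z')$ for $(\Lambda,E)$ with $3|Z'|<|Q'|$. Apply Lemma 6.1 to the union of $10|Q'|$ free orbits, on which $Q'$ acts by even permutations. Put $m=10|Q'|^2$. For every prime $r$, we obtain an epimorphism $\Lambda\to\mathrm{PSL}_m(r)$ that kills no element of $E$.

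Choose $r>2s$, and put $Q=\mathrm{PSL}_m(r)$. By the defining property of $E$, there is a template $(Q,Z)$ for $(\Gamma,F)$ with $|Z|\le s<|Q|/3$.

By the theorem of Liebeck and Saxl [LSa], a nontrivial element of $\mathrm{PSL}_m(r)$, for $m\ge5$, fixes a proportion at most $4/(3r)$ of the points in any nontrivial primitive action. The same bound follows for any nontrivial transitive action, by passing to a primitive quotient. Since $4s/(3r)<1$, every nontrivial transitive $Q$-set has a point moved by all of $Z\setminus\{1\}$.

The indices of the Sylow subgroups of $Q$ have greatest common divisor 1. So every large integer is the size of a $Q$-set $\Omega$ that consists of $10|Q|$ free orbits and of orbits with Sylow stabilizers, at least one of which has odd size. Since $Q$ is perfect, Lemma 6.1 applies to all the families, with a threshold that does not depend on the field.

Changing the isometry type of the summands on one orbit of odd size changes the discriminant or the Arf invariant. So all types of quadratic form occur. Odd-dimensional orthogonal groups in characteristic 2 are isomorphic to symplectic groups. Passing to central quotients gives every finite simple classical group of large dimension. ∎

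In all three proofs $F$ could be taken arbitrarily large. This gives the statement in the introduction about injectivity on finite sets.
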